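\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\nc}{\newcommand}
\nc{\RR}{\mathbb{R}} \nc{\CC}{\mathbb{C}} \nc{\ZZ}{\mathbb{Z}} \nc{\HH}{\mathbb{H}}
\nc{\ggo}{\mathfrak{g}} \nc{\kg}{\mathfrak{k}} \nc{\pg}{\mathfrak{p}} \nc{\ngo}{\mathfrak{n}}
\nc{\hg}{\mathfrak{h}} \nc{\ug}{\mathfrak{u}} \nc{\rg}{\mathfrak{r}} \nc{\qg}{\mathfrak{q}}
\nc{\cg}{\mathfrak{c}} \nc{\lgo}{\mathfrak{l}}
\nc{\la}{\langle} \nc{\ra}{\rangle} \nc{\unm}{\tfrac12} \nc{\unc}{\tfrac14} \nc{\one}{\mathbf{1}}
\nc{\ad}{\operatorname{ad}} \nc{\Ad}{\operatorname{Ad}} \nc{\Der}{\operatorname{Der}}
\nc{\End}{\operatorname{End}} \nc{\tr}{\operatorname{tr}} \nc{\sym}{\operatorname{sym}}
\nc{\diag}{\operatorname{diag}} \nc{\Hess}{\operatorname{Hess}} \nc{\divg}{\operatorname{div}}
\nc{\Ric}{\operatorname{Ric}} \nc{\scal}{\operatorname{scal}} \nc{\mm}{\operatorname{M}}
\nc{\kf}{\operatorname{B}} \nc{\re}{\operatorname{Re}}

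\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Homogeneous quasi-Einstein and conformally Einstein metrics]{On homogeneous quasi-Einstein and conformally Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Homogeneous $(\lambda,n+m)$-Einstein manifolds with $m>0$ are known to be one-dimensional extensions of algebraic Ricci solitons. We prove the same for every $m\leq 2-n$, and for every $m\neq0$ when $\lambda\leq 0$ or the manifold is aspherical. The value $m=2-n$ leads to a classification of simply connected homogeneous conformally Einstein manifolds in all dimensions. Those which are neither Einstein nor products are extensions of a Euclidean space, or of a nilsoliton with $\scal^2<|\Ric|^2$. Up to flat factors, such nilsolitons form two explicit infinite families and a finite set.
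\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq3$, $\lambda\in\RR$ and $m\in\RR\setminus\{0\}$. A connected complete Riemannian manifold $(M^n,g)$ is called \emph{$(\lambda,n+m)$-Einstein}, or \emph{$m$-quasi-Einstein}, if it carries a positive function $w$ with
\begin{equation}\label{lnm}
\Hess w=\frac wm\,(\Ric-\lambda g).
\end{equation}
We call it \emph{non-trivial} if $w$ is not constant. For an integer $m>1$ these manifolds are the bases of warped product Einstein metrics. Negative values of $m$ also have geometric content: when $m=2-n$, the trace-free part of \eqref{lnm} says that $w^{-2}g$ is Einstein.

Homogeneous solutions are well understood for $m>0$. He, Petersen and Wylie \cite{HPW} constructed them as one-dimensional extensions of algebraic Ricci solitons, and Lafuente \cite{Laf} proved that there are no others. The recent note \cite{BFGM} completes the picture for all real $m>0$, even with non-constant $\lambda$. For $m<0$, Petersen and Wylie \cite{PW22} reduced the problem to one-dimensional extensions of \emph{some} homogeneous space, and studied which solitons can be extended. To our knowledge, it has remained open whether the space being extended must be a soliton. The argument in \cite{Laf} uses $\lambda<0$, which is automatic for $m>0$, whereas for $m<0$ all three signs of $\lambda$ occur. Our main result is the following.

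\begin{theorem}\label{main}
Let $(M^n,g)$ be a non-trivial homogeneous $(\lambda,n+m)$-Einstein manifold, and assume at least one of the following:
\begin{itemize}
\item[(a)] $m>0$ or $m\leq 2-n$;
\item[(b)] $\lambda\leq0$;
\item[(c)] the universal cover of $M$ is contractible.
\end{itemize}
Then $(M,g)$ is a one-dimensional extension of an algebraic soliton $(\Sigma,h)$. More precisely, after rescaling $g$,
\begin{equation}\label{model}
M=\RR\times\Sigma,\qquad g=dr^2+h(e^{-2rS}\cdot,\cdot),
\end{equation}
where $S$ is a symmetric derivation such that
\begin{equation}\label{soliton}
\Ric_h=\lambda(I-S),\qquad \tr S^2=\tr S=-(\lambda+m).
\end{equation}
\end{theorem}

The structure theory of homogeneous Ricci solitons, including the solution of the Alekseevskii conjecture by B\"ohm and Lafuente \cite{BL}, turns this into a list.

\begin{corollary}\label{list}
Under any of the assumptions {\rm(a)--(c)}, the simply connected non-trivial homogeneous $(\lambda,n+m)$-Einstein manifolds are, up to scaling, exactly the following:
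\begin{itemize}
\item[(i)] for $\lambda<0$, the extensions \eqref{model} of solvsolitons satisfying \eqref{soliton};
\item[(ii)] for $\lambda=0$, the metrics $dr^2+\sum_{i=1}^{n-1}e^{-2p_ir}dx_i^2$ on $\RR^n$ with $\sum p_i^2=\sum p_i=-m$;
\item[(iii)] for $\lambda>0$, the products $\HH^k\times N^{n-k}$, where $1\leq k\leq n$, $\lambda=1-k-m$, and $N$ is compact, simply connected and homogeneous with $\Ric_N=\lambda g_N$.
\end{itemize}
\end{corollary}

Here and below, $Q^k_\kappa$ is the simply connected space form of curvature $\kappa$, with $Q^1_\kappa=\RR$, and $\HH^k=Q^k_{-1}$.

A manifold is \emph{conformally Einstein} if each point has a neighbourhood conformal to an Einstein manifold. The homogeneous ones were classified in dimension four in \cite{CGGGV}. In higher dimensions the closest result we know is the reduction to one-dimensional extensions in \cite{PW22}. Since (a) includes $m=2-n$, we can treat every dimension.

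\begin{theorem}\label{conformal}
A simply connected homogeneous manifold $(M^n,g)$ is conformally Einstein if and only if, up to scaling, it is one of the following:
\begin{itemize}
\item[(i)] an Einstein manifold;
\item[(ii)] a product $Q^k_\kappa\times N^{n-k}$, where $\kappa=\pm1$, $1\leq k\leq n-1$ and $\Ric_N=-\kappa(n-k-1)g_N$;
\item[(iii)] $\RR^n$ with a metric $dr^2+\sum_{i=1}^{n-1}e^{-2p_ir}dx_i^2$, where $\sum p_i^2=\sum p_i=n-2$;
\item[(iv)] the extension \eqref{model} of a non-flat nilsoliton with $\sigma:=\scal_h^2/|\Ric_h|^2<1$, scaled so that $\Ric_h=(\sigma-1)(I-S)$ with $S$ a derivation.
\end{itemize}
In cases {\rm(iii)} and {\rm(iv)} the metric $e^{2r}g$ is Ricci flat.
\end{theorem}

Nilsolitons in general are far from being classified, and they occur in continuous families. The inequality in (iv), however, is very restrictive.

\begin{theorem}\label{finite}
Up to isometry, scaling and Euclidean factors, the nilsolitons with $\scal^2<|\Ric|^2$ are those on the Heisenberg groups, those on the non-abelian nilpotent groups with an abelian normal subgroup of codimension one, and finitely many others.
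\end{theorem}

We have not been able to remove the assumptions of Theorem \ref{main} altogether. The case left open is that of non-aspherical manifolds with $\lambda>0$ and $2-n<m<0$; see Remark \ref{window}.

For $\lambda\leq0$, the proof of Theorem \ref{main} adapts the method of \cite{Laf,LL}, which rests on Lauret's estimate from geometric invariant theory (Theorem \ref{git}). That estimate gives no rigidity when $\lambda>0$. In this case we use a gradient bound for weighted harmonic functions to construct a finite measure on $\Sigma$, and the compactness of its stabilizer forces a gap in the spectrum of the derivation defining the extension. Theorem \ref{finite} comes from a finite root system attached to the inequality $\sigma<1$.

Section \ref{pre} collects the necessary background. Theorem \ref{main} and Corollary \ref{list} are proved in Section \ref{proof}, and Theorems \ref{conformal} and \ref{finite} in Section \ref{conf}.

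\section{Preliminaries}\label{pre}

We fix here our notation and state the known results on which the proofs depend.

\subsection{The Ricci curvature of a homogeneous manifold}

Let $G$ be a closed, connected, transitive group of isometries of $(M,g)$, with isotropy $K$ at $o\in M$. Write $\ggo=\kg\oplus\pg$, where $\pg\simeq T_oM$ is the orthogonal complement of $\kg$ for the Killing form. Let $\mu$ be the $\pg$-component of the bracket on $\pg\times\pg$, let $\ad_\pg X$ be the $\pg$-component of $\ad X|_\pg$, and put $\sym A=\unm(A+A^t)$. Define $H\in\pg$ by $\la H,X\ra=\tr\ad X$; it satisfies $[H,\kg]=0$. By \cite[7.38]{Bss} and \cite[\S2]{LL},
\begin{equation}\label{ric}
\Ric^*:=\Ric+\sym\ad_\pg H=\mm-\unm\kf .
\end{equation}
Here $\kf\in\End(\pg)$ represents the Killing form, and the symmetric map $\mm$ is given by
\[
\tr\mm A=\unc\la\pi(A)\mu,\mu\ra,\qquad \pi(A)\mu=A\mu(\cdot,\cdot)-\mu(A\cdot,\cdot)-\mu(\cdot,A\cdot).
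\]
If $X\in\ggo$ commutes with $\kg$, then $A=\ad X|_\pg$ preserves $\pg$, is skew for the Killing form, and satisfies $\pi(A)\mu=0$. Therefore
\begin{equation}\label{der}
\tr\Ric^*A=0,\qquad \tr\mm[A,A^t]=\unc|\pi(A^t)\mu|^2 .
\end{equation}

\begin{theorem}[\cite{Lau10,LW}; see {\cite[Theorem 2.2]{Laf}}]\label{git}
Let $(\ngo,\mu_\ngo)$ be a nilpotent Lie algebra with an inner product. There is a positive definite symmetric $E\in\End(\ngo)$ such that $\tr E^2=\tr E$, $\la\pi(E)\mu_\ngo,\mu_\ngo\ra\geq0$, and
\[
\tr EA=\tr A,\qquad \tr E[A,A^t]\geq0\qquad\text{for all }A\in\Der(\ngo).
\]
The last inequality is an equality only if $[E,A]=0$.
\end{theorem}

In the notation of those papers $E=I+\beta/\|\beta\|^2$ with $\tr\beta=-1$, and $E=I$ if $\ngo$ is abelian.

We shall also use a theorem of B\'erard-Bergery \cite{BB}: a homogeneous manifold with contractible universal cover has $\scal\leq0$. It applies in particular when a connected solvable group of isometries acts transitively.

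\subsection{One-dimensional extensions}\label{ext}

Suppose that $r$ is a function on $M$ such that $r(o)=0$, $|\nabla r|=1$ and $dr$ is $G$-invariant. Then $\gamma\mapsto r(\gamma o)$ is a homomorphism of $G$ onto $\RR$. Its kernel $G_0$ is connected, contains $K$, and is transitive on $\Sigma=r^{-1}(0)$, whose induced metric we call $h$. We write $\xi$ both for $\nabla r$ and for the corresponding vector in $\pg$. Thus $[\xi,\kg]=0$, and $\pg=\RR\xi\oplus\pg_0$ orthogonally, where $\pg_0=\pg\cap\ggo_0$. One says that $M$ is the \emph{one-dimensional extension} of $\Sigma=G_0/K$ by the derivation $\ad\xi$. Set
\[
D=\ad\xi|_{\pg_0},\qquad S=\sym D,\qquad s=\tr S .
\]
We extend $D$ and $S$ by zero on $\xi$, and regard them also as invariant tensors.

The flow of $\xi$ is $\gamma K\mapsto\gamma\exp(t\xi)K$. It identifies $M$ with $\RR\times\Sigma$, and
\begin{equation}\label{metric}
g=dr^2+h_r,\qquad h_r=h(e^{-rD}\cdot,e^{-rD}\cdot),\qquad \Hess r=-S .
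\end{equation}
Moreover, $h_r$ is the pull-back of $h$ by the flow $\gamma K\mapsto\exp(-r\xi)\gamma\exp(r\xi)K$ on $\Sigma$. According to \cite[Lemma 2.9]{HPW}, for $X\in\pg_0$ one has
\begin{equation}\label{gauss}
\begin{gathered}
\Ric(\xi,\xi)=-\tr S^2,\qquad \Ric(\xi,X)=-(\divg_hS)(X),\\
\Ric(X,X)=\big\la\big(\Ric_h-sS+\unm[D,D^t]\big)X,X\big\ra .
\end{gathered}
\end{equation}
In particular, if $D=S$ is divergence free and \eqref{soliton} holds, then $\Ric=\lambda g+m(dr^2+S)$, and $w=e^{-r}$ solves \eqref{lnm}. This is the construction of \cite{HPW} and \cite[\S7]{PW22}.

Finally, let $Y\in\pg$. Since $\xi$ is orthogonal to the image of $\mu$ and commutes with $\kg$, we have $\la\mm\xi,Y\ra=-\unm\tr(D^t\ad_\pg Y)$ and $\la\kf\xi,Y\ra=\tr(D\ad_\pg Y)$. As $\kg$ acts on $\pg$ by skew maps, it follows that
\begin{equation}\label{mixed}
\la\Ric^*\xi,Y_\pg\ra=-\tr(S\ad_\pg Y)\qquad\text{for all }Y\in\ggo .
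\end{equation}

\subsection{Algebraic solitons}\label{sol}

The space $(\Sigma=G_0/K,h)$ is an \emph{algebraic soliton} if, for some $\lambda\in\RR$, the map $\Ric_h-\lambda I$ is induced by a derivation of $\ggo_0$ preserving $\kg$. A \emph{solvsoliton} (resp.\ \emph{nilsoliton}) is a simply connected solvable (resp.\ nilpotent) Lie group with a left-invariant metric such that $\Ric_h=\lambda(I-S)$, where $\lambda<0$ and $S$ is a derivation. In that case $\divg S=0$ by the Bianchi identity. Also $\tr S^2=\tr S$, because $|\Ric|^2=\lambda\scal$ on any Ricci soliton of constant scalar curvature. The last identity shows that a non-flat homogeneous soliton determines its constant $\lambda$.

A simply connected homogeneous Ricci soliton with constant $\lambda$ is
\begin{itemize}
\item isometric to a solvsoliton if $\lambda<0$ \cite{BL};
\item a product $\RR^j\times N$, with $N$ compact and $\Ric_N=\lambda g_N$, if $\lambda>0$ \cite{Nab,PW09}.
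\end{itemize}
Ricci flat homogeneous manifolds are flat \cite{AK}. A nilpotent group has at most one nilsoliton metric up to isometry and scaling \cite{Lau01}.

\section{Proof of Theorem \ref{main}}\label{proof}

We first present $M$ as a one-dimensional extension. The real work is then to show that $D$ is a normal operator.

\subsection{Reduction to an extension}

Put
\[
P=\tfrac1m(\Ric-\lambda g),\qquad W=\{u\in C^\infty(M):\Hess u=uP\}.
\]
The next lemma is a variant of results in \cite{HPW,PW22}. We prove it in the form we need, using the Killing fields introduced in \cite{HPWr}.

\begin{lemma}\label{reduction}
Let $(M,g)$ be homogeneous, with $P\neq0$ and $W\neq0$. After rescaling $g$, one of the following holds.
\begin{itemize}
\item[(i)] There are $G$ and $r$ as in Section \ref{ext} with $e^{-r}\in W$.
\item[(ii)] Every non-zero $u\in W$ changes sign, and the universal cover of $M$ is $Q^k_1\times N$, where $k\geq1$, $\Ric_N=\lambda g_N$ and $\lambda=m+k-1$.
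\end{itemize}
\end{lemma}

\begin{proof}
The isometry group acts on $W$, and an element of $W$ is determined by its value and gradient at one point. If $W$ contains an invariant line $\RR u$, then $u$ has no zeros and $d\log|u|$ is invariant. This form is non-zero because $P\neq0$, so (i) holds. We may therefore assume that there is no invariant line. In particular $\dim W=k+1\geq2$.

Consider the hyperplane $W_p=\{u\in W:u(p)=0\}$ and the $k$-plane $V_p=\{\nabla u(p):u\in W_p\}$. For $u,v\in W$ the field $X_{uv}=u\nabla v-v\nabla u$ is Killing, and the vectors $X_{uv}(p)$ fill out $V_p$. Given $z\in W$, the function
\[
\psi=X_{uv}z-\la\nabla v,\nabla z\ra_p\,u+\la\nabla u,\nabla z\ra_p\,v
\]
lies in $W_p$, and $\nabla\psi(p)=z(p)PX_{uv}(p)$. Hence $P$ preserves $V_p$. The fields $X_{uv}$ with $u,v\in W_p$ generate a group of isometries fixing $p$ and acting on $V_p$ as $\mathrm{SO}(V_p)$. So $P=-\kappa I$ on $V_p$, where $\kappa$ is independent of $p$ by homogeneity. It follows that $\psi=-\kappa z(p)(u(p)v-v(p)u)$, that is,
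\[
X_{uv}z=b(v,z)u-b(u,z)v,\qquad b(u,v):=\la\nabla u,\nabla v\ra_p+\kappa\,u(p)v(p).
\]
Since $\dim W\geq2$, this identity shows that $b$ does not depend on $p$, so it is invariant under isometries. It is positive definite on $W_p$. It is also non-degenerate, as otherwise its kernel would be an invariant line.

Define $e:M\to W$ by $b(e(p),u)=u(p)$. This map is equivariant, so $b(e,e)$ is a constant $c$. Differentiating, we see that the function $e(p)$ has a critical point at $p$, where its value is $c$. Thus $c\neq0$ and $c=\kappa c^2$, and we may rescale so that $c=\kappa=\pm1$. The tangent space of the quadric $\{b=\kappa\}$ at $e(p)$ is $W_p$. The map $de_p$ vanishes on $V_p^\perp$ and sends $\nabla v(p)$ to $v$ for $v\in W_p$. Moreover $\Hess e=P\otimes e$ is normal to the quadric. Hence $e$ is a totally geodesic Riemannian submersion onto the unit sphere or onto $\HH^k$, and $V$ is parallel. From $b(\Hess e,e)=-b(de,de)$ we get $P=0$ on $V^\perp$.

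If $\kappa=1$, this gives (ii). If $\kappa=-1$, then $M=\HH^k\times N$ with $N$ homogeneous. In this case (i) holds for a Busemann function $r$ of $\HH^k$ and $G=(\RR\ltimes\RR^{k-1})\times\mathrm{Isom}_0(N)$.
\end{proof}

A positive function with vanishing Hessian on a complete manifold is constant. So $P\neq0$ in the situation of Theorem \ref{main}, and we are in case (i), which we assume from now on. By \eqref{metric} we have $P=dr^2+S$, that is,
\begin{equation}\label{qe}
\Ric=\lambda I+m\,\xi\otimes\xi+mS .
\end{equation}
The Bianchi identity gives $0=(\divg P)(\xi)=\divg\xi-\la P,\nabla\xi\ra=-s+\tr S^2$. Comparing \eqref{qe} with \eqref{gauss}, we obtain
\begin{equation}\label{system}
\begin{gathered}
\tr S^2=s=-(\lambda+m),\qquad \divg_hS=0,\\
\Ric_h+\unm[D,D^t]=\lambda(I-S).
\end{gathered}
\end{equation}
In particular, taking traces on $\pg_0$,
\begin{equation}\label{scal}
\tr(I-S)^2=n-1-s,\qquad \scal_h=\lambda\tr(I-S)^2 .
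\end{equation}

\subsection{The case $\lambda\leq0$}

Let $\rg$ be the radical of $\ggo$ and put $\ngo=[\ggo,\rg]$. This is a nilpotent ideal and $\ggo/\ngo$ is reductive. It lies in $\ggo_0$ and in the kernel of the Killing form, so $\ngo\subseteq\pg_0$. Write $\pg=\hg\oplus\ngo$ orthogonally, and note that $\xi\in\hg$. Let $E$ be given by Theorem \ref{git}, extended by zero on $\hg$.

The following lemma corresponds to \cite[Lemmas 3.2 and 3.3]{Laf}. We argue on $M$ instead of $\Sigma$, and allow $\lambda=0$.

\begin{lemma}\label{standard}
If $\lambda\leq0$, then $\ug=\kg\oplus\hg$ is a reductive subalgebra of $\ggo$, the map $E$ commutes with $\ad_\pg\ug$, and
\begin{equation}\label{ricstar}
\Ric^*=\lambda(I-E)+m\,\xi\otimes\xi .
\end{equation}
\end{lemma}

\begin{proof}
Let $T=H+m\xi$ and $F=\sym\ad_\pg T$, so that \eqref{qe} reads
\[
\Ric^*=\lambda I+m\,\xi\otimes\xi+F .
\]
We have $[T,\kg]=0$ and $\la[T,\xi],\xi\ra=0$. Hence \eqref{der} gives $\tr F^2=-\lambda\tr F$. Since $\ggo/\ngo$ is unimodular, Theorem \ref{git} gives $\tr FE=\tr\ad T|_\ngo=\tr F$. Consequently $\tr\Ric^*E=\lambda\tr E+\tr F$, and
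\begin{equation}\label{square}
\tr(F+\lambda E)^2=\lambda\tr F+\lambda^2\tr E=\lambda\tr\Ric^*E .
\end{equation}

On the other hand, let $\{Y_i\}$ be an orthonormal basis of $\hg$ and $\theta_i=\ad Y_i|_\ngo$. Since $\kf$ vanishes on $\ngo$,
\[
4\tr\Ric^*E=\la\pi(E)\mu_\ngo,\mu_\ngo\ra+2\sum_i\tr E[\theta_i,\theta_i^t]+\sum_{i,j}\big\la E[Y_i,Y_j]_\ngo,[Y_i,Y_j]_\ngo\big\ra .
\]
Each term on the right is non-negative by Theorem \ref{git}. As $\lambda\leq0$, equation \eqref{square} forces $F=-\lambda E$, which is \eqref{ricstar}. Then $\tr\Ric^*E=\lambda\tr E+\tr F=0$, so all those terms vanish.

Thus $[\hg,\hg]\subseteq\ug$, and $\ug$ is a subalgebra isomorphic to $\ggo/\ngo$. By the equality case of Theorem \ref{git}, $E$ commutes with every $\theta_i$, and also with the skew maps $\ad X|_\ngo$, $X\in\kg$.
\end{proof}

In the next step, \eqref{mixed} takes the place of the lemma of Jablonski \cite{Jbl} used in \cite{Laf}.

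\begin{lemma}\label{negative}
If $\lambda\leq0$, then $D$ is normal and $S|_\hg=0$.
\end{lemma}

\begin{proof}
Write $\xi=Z+Y$ with $Z$ in the centre of $\ug$ and $Y\in[\ug,\ug]$. The map $A=\ad_\pg Z$ vanishes on $\hg$, preserves $\ngo$ and commutes with $E$. In particular $[A,A^t]$ is supported on $\ngo$, and \eqref{ricstar} and \eqref{der} give
\[
0=\tr\Ric^*[A,A^t]=\tr\mm[A,A^t]=\unc|\pi(A^t)\mu|^2 .
\]
So $A^t$ is a derivation of $\mu$ vanishing on $\hg$, and hence it commutes with $\ad_\pg\hg$. It also commutes with the skew maps $\ad_\pg\kg$, because $A$ does. Therefore $A$ and $A^t$ commute with all of $\ad_\pg\ug$. In particular $A$ is normal. Moreover, the linear form $X\mapsto\tr(\sym A\cdot\ad X|_\ngo)$ on $\ug$ vanishes on $[\ug,\ug]$, so $\tr(\sym A\cdot\ad_\pg Y)=0$.

By \eqref{ricstar}, $\Ric^*\xi$ is a multiple of $\xi$, whereas $Y_\pg\in\pg_0$. Now \eqref{mixed} yields
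\[
0=\tr(S\ad_\pg Y)=\tr(\sym\ad_\pg Y)^2 .
\]
Thus $D=A+\ad_\pg Y$ is the sum of a normal map and a skew map commuting with it. It is therefore normal, and $S=\sym A$ vanishes on $\hg$.
\end{proof}

\subsection{The case $\lambda>0$}

Let $\delta_1,\dots,\delta_{n-1}$ be the complex eigenvalues of $D$ on $\pg_0$. Triangularizing $D$ in a unitary basis shows that, for every $t\in\RR$,
\begin{equation}\label{schur}
\tr(tI-S)^2\geq\sum_j(t-\re\delta_j)^2,
\end{equation}
with equality if and only if $D$ is normal.

\begin{lemma}\label{large}
Suppose that $\lambda>0$ and $D$ is not normal. Then the universal cover of $M$ is not contractible. If in addition $m\leq2-n$, then $\lambda>1$.
\end{lemma}

\begin{proof}
Since $D$ is not normal, $S\neq I$ on $\pg_0$, and $\scal_h>0$ by \eqref{scal}. The first claim follows from B\'erard-Bergery's theorem. That theorem also shows that the radical of $G_0$ is not transitive on $\Sigma$. In other words $\qg=\ggo_0/(\kg+\rg_0)\neq0$, where $\rg_0$ is the radical of $\ggo_0$.

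If $\qg$ were a line, a $K$-invariant complement to the image of $\kg$ in the semisimple algebra $\ggo_0/\rg_0$ would be central. Hence $\dim\qg\geq2$. The derivation $\ad\xi$ is traceless on $\ggo_0/\rg_0$ and kills $\kg$, so it is traceless on $\qg$. Its eigenvalues on $\qg$ are among the $\delta_j$, and by the Cauchy--Schwarz inequality they contribute at least $\dim\qg$ to $\sum(1-\re\delta_j)^2$. So $\tr(I-S)^2>2$ by \eqref{schur}. If $m\leq 2-n$, we conclude that
\[
\lambda=-m-s\geq n-2-s=\tr(I-S)^2-1>1 .\qedhere
\]
\end{proof}

In the next three lemmas we assume that $m\leq2-n$ and $\lambda>1$. Consider the $G$-invariant elliptic operator $L=\Delta-m\xi$. By \eqref{metric} and \eqref{system},
\begin{equation}\label{Lr}
Lr=\lambda,\qquad Le^{-ar}=a(a-\lambda)e^{-ar}\quad(a\in\RR).
\end{equation}

\begin{lemma}\label{max}
Let $u$ be continuous on $\{r\leq c\}$, with $0\leq u\leq Ce^{-r}$ for some constant $C$. Assume that $u$ is smooth and $Lu\geq0$ on $\{r<c,\ u>0\}$. Then $u\leq\sup_{\{r=c\}}u$.
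\end{lemma}

\begin{proof}
Averaging the distance from $o$ against a smooth radial kernel of small support gives a smooth proper function $\rho\geq0$. By homogeneity its gradient and Hessian are bounded, and hence so is $L\rho$.

Fix $a\in(1,\lambda)$. For $\varepsilon,\eta>0$, the function $v=u-\varepsilon e^{-ar}-\eta\rho$ attains its maximum on $\{r\leq c\}$. At a maximum point with $r<c$ and $u>0$ we would have
\[
0\geq Lv\geq\varepsilon a(\lambda-a)e^{-ac}-\eta\sup|L\rho|,
\]
which is false for small $\eta$. So $r=c$ or $u=0$ at that point, and in both cases $\max v\leq\sup_{\{r=c\}}u$. Let $\eta\to0$ and then $\varepsilon\to0$.
\end{proof}

For a bounded continuous function $f$ on $\Sigma$, Perron's method gives a bounded continuous function $\phi_f$ on $\{r\leq0\}$ with $L\phi_f=0$ in the interior and $\phi_f|_\Sigma=f$. Lemma \ref{max} shows that $\phi_f$ is unique, that $|\phi_f|\leq\|f\|_\infty$, and that $\phi_f\geq0$ if $f\geq0$. By uniqueness, $f\mapsto\phi_f$ is linear and $\phi_{f\circ\gamma}=\phi_f\circ\gamma$ for $\gamma\in G_0$.

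\begin{lemma}\label{gradient}
There is a constant $C$, independent of $f$, such that $|\nabla\phi_f|\leq Ce^r\|f\|_\infty$ on $\{r\leq-1\}$.
\end{lemma}

\begin{proof}
Write $\phi=\phi_f$, $\phi'=\xi\phi$, and put
\[
u=e^{-r}|\nabla\phi|,\qquad \Theta=\Hess\phi-dr\otimes d\phi-d\phi\otimes dr+\phi'g .
\]
By \eqref{qe} we have $\Ric+m\Hess r=\lambda g+m\,dr^2$. The Bochner formula for $L$ therefore reads
\[
\unm L|\nabla\phi|^2=|\Hess\phi|^2+\lambda|\nabla\phi|^2+m\phi'^2 .
\]
Together with \eqref{Lr}, it gives
\[
\unm e^{2r}Lu^2=|\Hess\phi|^2-4\Hess\phi(\xi,\nabla\phi)+2|\nabla\phi|^2+m\phi'^2 .
\]
Using $\Delta\phi=m\phi'$, we also compute
\[
|\Theta|^2=|\Hess\phi|^2-4\Hess\phi(\xi,\nabla\phi)+2|\nabla\phi|^2+(2m+n-2)\phi'^2 .
\]
Hence
\begin{equation}\label{bochner}
\unm Lu^2=e^{-2r}\big(|\Theta|^2+(2-n-m)\phi'^2\big)\geq e^{-2r}|\Theta|^2 .
\end{equation}
Since $u\,du=e^{-2r}\Theta(\nabla\phi,\cdot)$, we have $|\nabla u|\leq e^{-r}|\Theta|$ wherever $u>0$. Thus $Lu\geq0$ there.

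Interior elliptic estimates on unit balls are uniform, because $L$ is invariant under a transitive group. They give $|\nabla\phi|\leq C_0\|f\|_\infty$ on $\{r\leq-1\}$. So Lemma \ref{max} applies to $u$ with $c=-1$, and yields $u\leq eC_0\|f\|_\infty$.
\end{proof}

\begin{remark}
Formula \eqref{bochner} is the weighted Bochner formula of $e^{2r}g$, which is quasi-Einstein with parameter $2-n-m$ by a duality found by Case \cite{Cas}. The condition $m\leq2-n$ also appears, for closed manifolds, in work of Colling and Dunajski \cite{CD}.
\end{remark}

\begin{lemma}\label{gap}
For every $j$, either $\re\delta_j=0$ or $\re\delta_j\geq1$.
\end{lemma}

\begin{proof}
The curve $p_t=\exp(-t\xi)o$ has unit speed, and $r(p_t)=-t$. By Lemma \ref{gradient} the limit $\Lambda(f)=\lim_{t\to\infty}\phi_f(p_t)$ exists, and
\begin{equation}\label{limit}
|\Lambda(f)-\phi_f(p_t)|\leq Ce^{-t}\|f\|_\infty\qquad(t\geq1).
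\end{equation}
The functional $\Lambda$ is positive and bounded, so on $C_c(\Sigma)$ it is integration against a finite measure $\nu$.

To see that $\nu\neq0$, choose $f_i\in C_c(\Sigma)$ with $0\leq f_i\nearrow1$. The functions $\phi_{f_i}$ increase to a solution of $L\phi=0$ on $\{r<0\}$. This solution lies between $\phi_{f_i}$ and $1$ for every $i$, so it extends continuously with boundary value $1$, and hence it equals $1$. Fixing $t\geq 1$ with $Ce^{-t}<\unm$ in \eqref{limit}, we get $\Lambda(f_i)>0$ for large $i$.

The stabilizer $G_\nu$ of $\nu$ in $G_0$ is compact. Indeed, take a compact set $\Omega$ with $\nu(\Omega)>\unm\nu(\Sigma)$. Every $\gamma$ in the closed group $G_\nu$ satisfies $\gamma\Omega\cap\Omega\neq\emptyset$, and the action is proper.

Let $\cg\subseteq\ggo_0$ be the real subspace corresponding to the generalized eigenspaces of $\ad\xi$ whose eigenvalues have real part less than $1$. For $X\in\cg$, the curve $\tau\mapsto\exp(\tau X)p_t$ stays in $\{r=-t\}$ and has speed $|e^{tD}X_\pg|$. By Lemma \ref{gradient},
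\[
\big|\phi_f(\exp(\tau X)p_t)-\phi_f(p_t)\big|\leq C|\tau|\,e^{-t}|e^{tD}X_\pg|\,\|f\|_\infty ,
\]
and the right-hand side tends to $0$ as $t\to\infty$. Hence $\Lambda(f\circ\exp\tau X)=\Lambda(f)$, that is, $\exp\cg\subseteq G_\nu$.

The closed subgroup $G'$ generated by $\exp\cg$ is therefore compact and connected, and it is normalized by $\exp(\RR\xi)$. A one-parameter group of automorphisms of a compact connected Lie group consists of inner automorphisms. So $e^{t\ad\xi}|_\cg$ is bounded for $t\in\RR$, and the eigenvalues of $\ad\xi$ on $\cg$ are purely imaginary.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
We claim that $D$ is normal. For $\lambda\leq0$ this is Lemma \ref{negative}, and by \eqref{system} this covers all $m>0$. Suppose that $\lambda>0$ and $D$ is not normal. By Lemma \ref{large}, assumption (c) fails. Hence $m\leq2-n$, and the same lemma gives $\lambda>1$. Now \eqref{schur} and Lemma \ref{gap} imply
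\[
\tr S^2>\sum_j(\re\delta_j)^2\geq\sum_j\re\delta_j=\tr S,
\]
contradicting \eqref{system}.

Since $D$ is normal, $\ad\xi$ is a semisimple derivation of $\ggo_0$. Replacing each of its eigenvalues by its real part produces another derivation, which equals $0$ on $\kg$ and $S$ on $\pg_0$. Equations \eqref{metric} and \eqref{system} now become \eqref{model} and \eqref{soliton}, and $\Sigma$ is an algebraic soliton.
\end{proof}

\begin{proof}[Proof of Corollary \ref{list}]
All the listed spaces are $(\lambda,n+m)$-Einstein by the construction in Section \ref{ext}. Conversely, apply Theorem \ref{main}. The tensor $-2S=\partial_rh_r|_{r=0}$ is the Lie derivative of $h$ along a complete vector field, so $\Sigma$ is a simply connected homogeneous Ricci soliton with constant $\lambda$. If $\lambda\neq0$, then $S=I-\Ric_h/\lambda$. Thus \eqref{model} depends only on $(\Sigma,h)$ and $\lambda$, and (i) and (iii) follow from Section \ref{sol}.

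If $\lambda=0$, then $\Sigma$ is Euclidean and all the metrics $h_r$ are flat. As $S$ is divergence free with constant trace, differentiating $\Ric_{h_r}=0$ gives $\nabla^*\nabla S=0$ (see \cite[1.174]{Bss}). Since $|S|$ is constant, $S$ is parallel, and (ii) follows.
\end{proof}

\begin{remark}\label{window}
The bound on $m$ in Lemma \ref{gradient} is optimal. Let $m<0$, and let $M$ be the product of $\RR$ and a round $(n-1)$-sphere with Einstein constant $\lambda=-m$. If $\psi$ is a first eigenfunction of the sphere, then $L(e^{ar}\psi)=0$ for the positive root $a$ of $a^2+\lambda a=\lambda\frac{n-1}{n-2}$. This root is less than $1$ exactly when $m>2-n$. So the remaining case of Theorem \ref{main} needs a different argument. We know of no counterexample.
\end{remark}

\section{Proofs of Theorems \ref{conformal} and \ref{finite}}\label{conf}

For a positive function $u$, the Ricci tensor of $u^{-2}g$ is
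\begin{equation}\label{change}
\Ric+(n-2)\frac{\Hess u}u+\Big(\frac{\Delta u}u-(n-1)\frac{|\nabla u|^2}{u^2}\Big)g .
\end{equation}
Thus $u^{-2}g$ is Einstein if and only if, for some function $\varphi_u$,
\begin{equation}\label{almost}
\Hess u=\frac u{2-n}\Ric+\varphi_u\,g .
\end{equation}

\begin{proof}[Proof of Theorem \ref{conformal}]
In case (ii), equation \eqref{almost} is solved by any function $u$ on $Q^k_\kappa$ with $\Hess u=-\kappa u\,g_Q$. In cases (iii) and (iv), $u=e^{-r}$ solves \eqref{lnm} with $m=2-n$. For (iv) this uses $\sigma=\tr(I-S)=n-1-s$, which follows from $\tr S^2=\tr S$. In both cases \eqref{change} equals $(\lambda+s+2-n)g=0$. So, by homogeneity, all the listed spaces are conformally Einstein.

Conversely, let $M$ be conformally Einstein but not Einstein. If $M$ is locally conformally flat, then by Takagi's classification \cite{Tak} it is homothetic to $Q^k_1\times Q^{n-k}_{-1}$, and belongs to (ii). Otherwise $n\geq4$, and the Weyl tensor has constant non-zero norm. This forces every conformal vector field to be Killing.

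Solutions of \eqref{almost} correspond to parallel sections of the tractor connection \cite{BEG}. Since $M$ is analytic and simply connected, a local solution extends to a global solution $u\not\equiv0$, which may have zeros. We now recall an argument from \cite{PW22}. For an isometry $\gamma$ and $v=u\circ\gamma$, the field $u\nabla v-v\nabla u$ is conformal with factor $u\varphi_v-v\varphi_u$, so this factor vanishes. Evaluating at a point where $u\neq0$ and letting $\gamma$ vary, we find that $\varphi_u$ is a constant multiple of $u$. Hence $u\in W$ for $m=2-n$ and some $\lambda\in\RR$.

Case (ii) of Lemma \ref{reduction} gives (ii) with $\kappa=1$. In case (i) of that lemma, Theorem \ref{main} applies. By Corollary \ref{list} we obtain (ii) with $\kappa=-1$ if $\lambda>0$, and (iii) if $\lambda=0$. If $\lambda<0$, then \eqref{system} and \eqref{scal} give
\[
\tr(I-S)^2=n-1-s=1+\lambda<1 .
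\]
So $S$ is injective on $\pg_0$, and Lemma \ref{negative} shows that $\pg_0=\ngo$. The simply connected manifold $\Sigma$ is therefore a nilpotent Lie group with a left-invariant metric, and it is a nilsoliton by \eqref{soliton}. It is not flat, since $S=I$ would give $M=\HH^n$. Finally $\sigma=\tr(I-S)=1+\lambda$, which is (iv).
\end{proof}

Note that this proof does not use the Alekseevskii conjecture.

\begin{proof}[Proof of Theorem \ref{finite}]
The nilsolitons in the two families are well known (see \cite{Lau01,Lau02}). The standard metric on the Heisenberg group of dimension $2k+1$ has $\Ric=\unm\diag(-1,\dots,-1,k)$, so $\sigma=k/(k+2)<1$. On $\RR\ltimes_A\RR^{d-1}$, with $A\neq0$ nilpotent, the Jacobson--Morozov theorem provides an inner product such that $[[A,A^t],A]=2A$. Then $\Ric=\unm\diag(-|A|^2,[A,A^t])$, and $\Ric+(1+\unm|A|^2)I$ is a derivation. This is a nilsoliton with $\scal^2=\unc|A|^4<|\Ric|^2$.

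Now let $\ngo$ be any nilsoliton of dimension $d$ with $\sigma<1$. Removing a Euclidean factor does not change $\sigma$, so we may assume that no non-zero central vector is orthogonal to $[\ngo,\ngo]$. Let $X_1,\dots,X_d$ be an orthonormal basis with $SX_i=e_iX_i$ and structure constants $c_{ij}^k$, and put $x_i=1-e_i$. Then
\[
\sum x_i^2=\sum x_i=\sigma<1 .
\]
In particular all $e_i$ are positive. If $c_{ij}^k\neq0$, then $e_i+e_j=e_k$. So the indices $i,j,k$ are distinct, and
\begin{equation}\label{triple}
x_i+x_j-x_k=1,\qquad x_i^2+x_j^2+x_k^2\geq\tfrac13 .
\end{equation}

\emph{Outside the two families, $d$ is bounded.} Call an index $i$ small if $|x_i|\leq\frac1{11}$, and large otherwise. At most $120$ indices are large.

Suppose that some $c_{ij}^k\neq0$ has two small indices. Its third index $l$ satisfies $|x_l|\geq\frac9{11}$, so $\sum_{i\neq l}x_i^2<\frac{40}{121}<\frac13$. By \eqref{triple}, $l$ occurs in every non-zero structure constant. It occurs as a lower index if $x_l>0$, and as the upper index if $x_l<0$. In the first case $X_l^\perp$ is an abelian ideal. In the second $[\ngo,\ngo]=\RR X_l$, and $\ngo$ is a Heisenberg algebra.

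Suppose instead that every $c_{ij}^k\neq0$ has at most one small index. Let $X$ lie in the span of the basis vectors with small index, and satisfy $\la[X,X_i],X_j\ra=\la[X_i,X_j],X\ra=0$ for all large $i,j$. Then $X$ is central and orthogonal to $[\ngo,\ngo]$, so $X=0$. Hence $d\leq120+2\cdot120^2$.

\emph{For each $d$ there are finitely many nilsolitons with $\sigma<1$.} Let $\epsilon_1,\dots,\epsilon_d$ be the standard basis of $\ZZ^d$, and $\one=\sum\epsilon_i$. The diagonal derivations of $\ngo$ form the orthogonal complement of $\{\epsilon_k-\epsilon_i-\epsilon_j:c_{ij}^k\neq0\}$. By \eqref{der}, $e=(e_1,\dots,e_d)$ is the orthogonal projection of $\one$ onto this complement. So there are finitely many possible $e$, as in \cite{Heb}, and we fix one of them.

Consider the integral quadratic form $q(v)=|v|^2-(\one\cdot v)^2$. If $v\cdot e=0$, then $\one\cdot v=x\cdot v$, and so
\[
q(v)\geq(1-\sigma)|v|^2 .
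\]
Therefore $\Phi=\{v\in\ZZ^d:v\cdot e=0,\ q(v)=2\}$ is finite. It is invariant under the $q$-reflections in its elements. With the coroots $\alpha^\vee=\alpha-(\one\cdot\alpha)\one$, it is the root datum of a connected complex reductive group with maximal torus $(\CC^*)^d$. The cocharacter $\one$ defines a grading $\bigoplus_j\lgo_j$ of the Lie algebra of this group.

The roots of degree $0$ are the $\epsilon_i-\epsilon_j$ with $i\neq j$ and $e_i=e_j$, and they equal their coroots. So the connected subgroup $L_0$ with Lie algebra $\lgo_0$ is isomorphic to the centralizer of $\diag(e)$ in $\mathrm{GL}_d(\CC)$. The roots of degree $-1$ are the $\epsilon_k-\epsilon_i-\epsilon_j$ with $i<j$ and $e_i+e_j=e_k$. These are exactly the weights, each of multiplicity one, of the space $V_e$ of skew-symmetric brackets on $\CC^d$ having $\diag(e)$ as a derivation. Hence $V_e\simeq\lgo_{-1}$ as $L_0$-modules.

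By a theorem of Vinberg \cite{Vin}, for any $\ZZ$-graded reductive Lie algebra the group $L_0$ has finitely many orbits in $\lgo_{-1}$. The real points of each orbit in $V_e$ have finitely many connected components, and so form finitely many orbits of the real centralizer. Thus there are finitely many possibilities for the Lie algebra $\ngo$. The uniqueness of nilsolitons completes the proof.
\end{proof}

\begin{remark}
The vectors $\epsilon_k-\epsilon_i-\epsilon_j$ were treated as root vectors of a nilsoliton by Payne \cite{Pay}. Lorentzian forms such as $q$ are familiar from the root lattices of cosmological billiards \cite{DHJN}.
\end{remark}

\end{document}
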